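\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\VV}{\mathsf V}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Kr}{K_{\mathrm{rad}}}
\newcommand{\Kp}{K_{\perp}}
\newcommand{\PS}[1]{(\mathrm{PS}_{#1})}
\newcommand{\CC}[1]{(\mathrm{CC}_{#1})}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Concentration comparison, isoperimetry and curvature]{Concentration comparison for nonlinear diffusion:\\ isoperimetry and a sharp curvature criterion}
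\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muratori and Volzone proved that, on a model manifold, the filtration equation $\partial_tu=\Delta\phi(u)$ obeys the \emph{mass concentration comparison} if and only if the \emph{P\'olya-Szeg\H{o} inequality} holds. We determine all models with nonnegative Ricci curvature for which this happens, in every dimension. In the closed case, which is the heart of the matter, they are the models that are symmetric about the equator and whose radial curvature nowhere exceeds the tangential one. No monotonicity of the scalar curvature is needed. We also remove every symmetry assumption from the equivalence itself. It holds for an arbitrary rearrangement on an arbitrary complete manifold, and both properties amount to the rearranged sets being isoperimetric and mutually parallel. Finally, on any model, the best constant in the centered isoperimetric inequality gives the exact rescaling of time under which the comparison is restored.
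\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a complete, connected Riemannian manifold of dimension $n\ge2$, without boundary, and let $V$ be its volume measure. We consider nonnegative solutions of the \emph{filtration equation}
\begin{equation}\label{filt}
\begin{cases}
\partial_tu=\Delta\phi(u)&\text{in }M\times(0,+\infty)\,,\\
u=u_0&\text{on }M\times\{0\}\,,
\end{cases}
\end{equation}
where
\begin{equation}\label{phi}
\phi:[0,+\infty)\to[0,+\infty)\ \text{ is continuous, nondecreasing, nonconstant, and }\phi(0)=0\,.
\end{equation}
Suppose first that $M$ is a \emph{model manifold}, with metric $dr^2+\psi(r)^2g_{\Sp^{n-1}}$ and pole $o$. Let $\overline u$ be the solution issuing from the Schwarz rearrangement $u_0^\star$. The \emph{concentration comparison} is the estimate
\begin{equation}\label{cc-intro}
\int_{B_r(o)}u^\star(\cdot,t)\,dV\le\int_{B_r(o)}\overline u(\cdot,t)\,dV\qquad\forall r,t>0\,,
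\end{equation}
which reduces every $L^p$ bound for \eqref{filt} to a radial problem. The main theorem of Muratori and Volzone \cite[Theorem 3.1]{MV} says that \eqref{cc-intro} holds for all data exactly when $M$ supports the \emph{P\'olya-Szeg\H{o} inequality}
\begin{equation}\label{ps-intro}
\int_M|\nabla v^\star|^2\,dV\le\int_M|\nabla v|^2\,dV\,.
\end{equation}
They show that \eqref{ps-intro} follows from the \emph{centered isoperimetric inequality}, namely from the minimality of the balls $B_r(o)$ among sets of given volume, and their examples are the three space forms. They also point out that no explicit condition on $\psi$ is available. Our purpose is to turn their equivalence into a geometric characterization and to free it from rotational symmetry.

\subsection{Overview of the main results}
We state two results informally here, and give precise versions in Section~\ref{results}. The first one decides \eqref{cc-intro} from the function $\psi$ alone.

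\begin{theorem}\label{intro-A}
Let $M$ be a model manifold with $\Ric\ge0$, and let $\phi$ satisfy \eqref{phi}. The concentration comparison holds for all data if and only if
\begin{equation}\label{stab}
(\psi')^2-\psi\,\psi''\le1
\end{equation}
and, in case $M$ is closed with poles at distance $L$, also $\psi(L-r)=\psi(r)$ for all $r\in[0,L]$.
\end{theorem}

Thus a closed convex hypersurface of revolution obeys the comparison exactly when it is symmetric about its equator and its meridian curvature never exceeds the other principal curvatures.

For the second result, observe that any increasing family of sets $D_s\subset M$ with $V(D_s)=s$ defines a rearrangement $v\mapsto v^\star$, for which the comparison and \eqref{ps-intro} make sense.

\begin{theorem}\label{intro-B}
For any complete manifold, any such family $\{D_s\}$, and any $\phi$ as in \eqref{phi}, the following are equivalent:
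\begin{enumerate}[(a)]
\item the concentration comparison holds for all data;
\item the P\'olya-Szeg\H{o} inequality holds;
\item the sets $D_s$ are isoperimetric and mutually parallel.
\end{enumerate}
\end{theorem}

In particular \eqref{ps-intro}, which is regarded in \cite{MV} as the weaker assumption, is \emph{equivalent} to the centered isoperimetric inequality. On surfaces whose unit balls have volume bounded below, (a) forces rotational symmetry; in dimension $n\ge3$ it does not force symmetry about the center of the rearrangement. We also treat the models on which \eqref{cc-intro} fails: the estimate holds with $\overline u(\cdot,\lambda^2t)$ on the right if and only if the centered isoperimetric inequality holds with constant $\lambda$ (Theorem~\ref{th-lambda}).

We do not obtain a closed-form criterion on $\psi$ for all models. Remark~\ref{limits} shows that the curvature assumption cannot simply be deleted from Theorem~\ref{intro-A}, even if one adds the radial P\'olya-Szeg\H{o} inequality to the criterion.

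\subsection{Earlier work on symmetrization and centered isoperimetry}
Comparison by symmetrization was developed by Talenti \cite{Tal76} for elliptic equations and by Bandle \cite{Band} for parabolic ones. V\'azquez \cite{Vaz82,Vaz} reached the filtration equation through implicit time discretization. That is the route of \cite{MV}, and we follow it too. Comparisons between a manifold with a Ricci lower bound and a space form can be found in \cite{CMW}.

On weighted Euclidean domains, Talenti \cite{Tal97} derived the P\'olya-Szeg\H{o} inequality from a smooth version of (c). Bartoli and Saracco \cite{BS} recently classified the families satisfying his assumptions on convex domains, and we borrow from them a volume comparison with metric balls. In the converse direction, Van Schaftingen \cite{VS} characterized P\'olya-Szeg\H{o} inequalities through capacities of condensers, and Banerjee \cite{Ban} deduced the centered isoperimetric inequality from the $L^1$ version of \eqref{ps-intro}. We use the $L^2$ version, tested on thin condensers.

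Condition \eqref{stab} expresses the stability of the centered spheres, and its necessity for centered isoperimetry is known \cite{LW,Ban}. The difficulty lies in sufficiency. On surfaces of revolution the isoperimetric problem was solved under monotonicity assumptions on the Gauss curvature by Benjamini and Cao \cite{BC}, Morgan, Hutchings and Howards \cite{MHH}, and Ritor\'e \cite{Rit}; the last paper covers spheres with equatorial symmetry. In higher dimension, Bray and Morgan \cite{BM} gave sufficient conditions by a comparison argument. Brendle \cite{Bre} studied constant mean curvature hypersurfaces when $\psi'>0$ and the scalar curvature is nonincreasing. The result closest to Theorem~\ref{intro-A} is that of Guan, Li and Wang \cite{GLW}, who proved the isoperimetric inequality under $0\le(\psi')^2-\psi\psi''\le1$, but only among domains bounded by radial graphs.

To handle arbitrary sets, we join the given closed model to a round sphere through metrics with round polar caps, and we show that the least isoperimetric deficit cannot decrease along the way. Each cap contributes an explicit term to the derivative of the deficit. The main obstacle is a set which profits from \emph{both} caps. We exclude it by combining polarization about the equator with the second variation.

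\subsection{Plan of the paper}
Section~\ref{prelim} fixes the setting and Section~\ref{results} contains the precise statements. Section~\ref{elliptic} deals with elliptic problems, and Section~\ref{iso} with the isoperimetric problem on closed models. The proofs are completed in Section~\ref{proofs}. Two technical results are proved in Appendix~\ref{app}.

\section{Geometric and functional preliminaries}\label{prelim}

\subsection{Perimeter and model manifolds}
Throughout, $m:=n-1$ and $\VV:=V(M)\in(0,+\infty]$. We write $\Per$ for the De Giorgi perimeter and
\[
I(s):=\inf\{\Per(E):\ V(E)=s\}\,,\qquad 0<s<\VV\,,
\]
for the isoperimetric profile. A set attaining the infimum is \emph{isoperimetric}. Let $\X$ be the class of bounded nonnegative $v\in H^1_{\rm loc}(M)$ such that $\nabla v\in L^2(M)$ and $V(\{v>t\})<+\infty$ for all $t>0$.

\begin{lemma}\label{approx}
\begin{enumerate}[(i)]
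\item Every $v\in\X$ is the a.e.\ limit of a uniformly bounded sequence in $C_c^\infty(M)$ whose gradients converge to $\nabla v$ in $L^2(M)$.
\item If $b>I(s)$, there is a smooth, relatively compact open set of volume $s$ and perimeter less than $b$. The function $I$ is upper semicontinuous.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

A \emph{model} is a smooth complete manifold with metric $dr^2+\psi(r)^2g_{\Sp^m}$, where $r\in(0,L)$ is the distance from a pole $o$. Either $L=+\infty$, or $L<+\infty$ and $M$ is closed, with a second pole at $r=L$. We set
\[
\Kr:=-\frac{\psi''}{\psi}\,,\qquad\Kp:=\frac{1-(\psi')^2}{\psi^2}\,.
\]
Then \eqref{stab} reads $\Kr\le\Kp$. A concave $\psi$ satisfies $|\psi'|\le1$, so $\Ric\ge0$ is equivalent to $\psi''\le0$.

\subsection{General rearrangements}
A \emph{rearrangement} on $M$ is a measurable map $\sigma:M\to[0,\VV]$ such that $D_s:=\{\sigma<s\}$ has volume $s$ for all $s\in(0,\VV)$. Up to null sets, any increasing family with $V(D_s)=s$ arises in this way. If $f\ge0$ has positive superlevel sets of finite volume, we put
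\[
f^*(s):=\inf\{t\ge0:\ V(\{f>t\})\le s\}\,,\qquad f^\star:=f^*\circ\sigma\,,
\]
and we call $f$ \emph{rearranged} if $f=f^\star$ a.e. The three functions are equimeasurable, and the Hardy-Littlewood inequality $\int fg\le\int f^*g^*=\int f^\star g^\star$ holds. The \emph{Schwarz rearrangement} about $o$ is $\sigma(x)=V(B_{\mathrm d(x,o)}(o))$.

Let $\LL$ be the set of nonnegative functions in $L^1(M)\cap L^\infty(M)$. For $f,g\in\LL$ we write $f\prec g$ if
\[
\int_0^sf^*\le\int_0^sg^*\qquad\forall s\in(0,\VV)\,.
\]
Recall that $\int_0^sf^*=\sup\{\int_Ef\,dV: V(E)=s\}$, and that $f\prec g$ implies $\int H(f)\le\int H(g)$ for every convex nondecreasing $H$ with $H(0)=0$; see \cite{Bae}.

\begin{definition}[P\'olya-Szeg\H{o} inequality]
Let $\lambda>0$. Property $\PS\lambda$ holds if, for all $v\in\X$,
\begin{equation}\label{ps}
v^\star\in\X\qquad\text{and}\qquad\lambda^2\int_M|\nabla v^\star|^2\,dV\le\int_M|\nabla v|^2\,dV\,.
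\end{equation}
\end{definition}

On noncompact models, $\PS1$ is the inequality of \cite{MV}, by Propositions 2.15 and 2.16 there.

For $0<s_1<s_2<\VV$ set $\sigma_{s_1,s_2}:=\max\{s_1,\min\{\sigma,s_2\}\}$. When all these truncations lie in $H^1_{\rm loc}(M)$, they define $\nabla\sigma$ a.e.\ on $\{0<\sigma<\VV\}$. If moreover $|\nabla\sigma|=A(\sigma)$ for a continuous $A:(0,\VV)\to(0,+\infty)$, we say that $\sigma$ has \emph{area function} $A$. The Schwarz rearrangement of a model has the area function defined by $A(V(B_r(o)))=\Per(B_r(o))$.

\subsection{Weak energy solutions}
Let $\Phi(u):=\int_0^u\phi$.

\begin{definition}[Solutions]
Let $u_0\in\LL$. A \emph{solution} of \eqref{filt} is a measurable $u\ge0$ such that $u(t):=u(\cdot,t)$ is bounded in $L^1(M)\cap L^\infty(M)$, $\nabla\phi(u)\in L^2(M\times(0,+\infty))$, and
\begin{equation}\label{weak}
\int_M(u_0-u(t))\,\xi\,dV=\int_0^t\!\!\int_M\langle\nabla\phi(u),\nabla\xi\rangle\,dV\,dt'\qquad\forall t>0\,,\ \forall\xi\in C_c^\infty(M)\,.
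\end{equation}
\end{definition}

By Lemma~\ref{approx}(i), identity \eqref{weak} extends to $\xi\in\X$.

Suppose for a moment that $\phi$ is an increasing bi-Lipschitz bijection. Let $\beta$ be the odd extension of $\phi^{-1}$ and $\mathsf B(v):=\int_0^v\beta$. For $\tau>0$ and $f\in\LL$, the strictly convex functional
\begin{equation}\label{funct}
\int_M\Big(\frac\tau2|\nabla v|^2+\mathsf B(v)-fv\Big)dV
\end{equation}
has a unique minimizer $v\in H^1(M)$, which solves $\beta(v)-\tau\Delta v=f$. We set $R_\tau f:=\beta(v)$. The usual tests with monotone Lipschitz functions of $v$, or of the difference of two solutions, give $R_\tau f\in\LL$ and
\begin{equation}\label{resolvent}
\begin{gathered}
\|R_\tau f\|_p\le\|f\|_p\quad(1\le p\le\infty)\,,\qquad\|R_\tau f-R_\tau g\|_1\le\|f-g\|_1\,,\\
\int_M\Phi(R_\tau f)\,dV+\tau\int_M|\nabla v|^2\,dV\le\int_M\Phi(f)\,dV\,.
\end{gathered}
\end{equation}
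If $\VV<+\infty$, testing with $1$ gives also $\|R_\tau f\|_1=\|f\|_1$.

\begin{proposition}[Well-posedness]\label{wp}
Assume \eqref{phi} and let $u_0\in\LL$. Problem \eqref{filt} has a unique solution. It satisfies $u(t)\to u_0$ in $L^2(M)$ as $t\to0^+$, and
\begin{equation}\label{energy}
\int_0^t\!\!\int_M|\nabla\phi(u)|^2\,dV\,dt'\le\int_M\big(\Phi(u_0)-\Phi(u(t))\big)\,dV\qquad\forall t>0\,.
\end{equation}
Let $\tau_k\to0^+$, and let $\phi_k\to\phi$ locally uniformly, each $\phi_k$ being an increasing bi-Lipschitz bijection of $[0,+\infty)$. If $R_{\tau_k}$ is built from $\phi_k$, then $R_{\tau_k}^{\lceil t/\tau_k\rceil}u_0\to u(t)$ weakly$^*$ in $L^\infty(M)$ for every $t>0$. The map $u_0\mapsto u(t)$ is an $L^1$ contraction.
\end{proposition}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

On models, uniqueness shows that these are the weak energy solutions of \cite{MV}.

\begin{definition}[Concentration comparison]
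Let $\lambda>0$. Property $\CC\lambda$ holds if, for all $u_0\in\LL$, the solutions $u$ and $\overline u$ with data $u_0$ and $u_0^\star$ satisfy $u(t)\prec\overline u(\lambda^2t)$ for all $t>0$.
\end{definition}

We do not assume that $\overline u(t)$ is rearranged. Since both the flow and the rearrangement are $L^1$ contractions, $\CC\lambda$ extends to limit solutions with nonnegative $L^1$ data.

\section{The comparison theorems and their consequences}\label{results}

In this section $\phi$ is any fixed function satisfying \eqref{phi}.

\begin{theorem}[The curvature criterion]\label{th-curv}
Let $M$ be a model of dimension $n\ge2$ with $\Ric\ge0$, endowed with its Schwarz rearrangement. The following are equivalent:
\begin{enumerate}[(a)]
\item the concentration comparison $\CC1$ holds;
\item the P\'olya-Szeg\H{o} inequality $\PS1$ holds;
\item the balls $B_r(o)$, $0<r<L$, are isoperimetric;
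\item $\Kr\le\Kp$ on $(0,L)$ and, if $M$ is closed, $\psi(L-r)=\psi(r)$ on $[0,L]$.
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]
A convex hypersurface of revolution in $\R^{n+1}$ has one principal curvature $\kappa_{\rm mer}$ along the meridians and $m$ equal to $\kappa_{\rm par}>0$. Since $\Kr=\kappa_{\rm mer}\kappa_{\rm par}$ and $\Kp=\kappa_{\rm par}^2$, the inequality in (d) means $\kappa_{\rm mer}\le\kappa_{\rm par}$. Among the ellipsoids of revolution, it selects the prolate and the round ones.

The scalar curvature $S$ satisfies $\big(\psi^n(\Kp-\Kr)\big)'=-\psi^nS'/(2m)$. Hence the condition $S'\le0$, proposed in \cite{MV} as the relevant one, says that $\psi^n(\Kp-\Kr)$ is nondecreasing, whereas (d) only asks that it be nonnegative. For instance, divide the round metric of $\Sp^n$ by $(1-\eps\eta(x_0))^2$, where $x_0$ is the height and $\eta\not\equiv0$ is smooth, even and convex on $[-1,1]$, and vanishes near $0$. For small $\eps>0$ the curvature is positive and (d) holds, by \eqref{curv-w} and \eqref{concave} below. Since $\Kp-\Kr$ vanishes near the equator but not identically, $S$ is not nonincreasing from the pole to the equator.
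\end{remark}

\begin{theorem}[Arbitrary manifolds and rearrangements]\label{th-gen}
Let $\sigma$ be any rearrangement on a complete connected manifold $M$. The following are equivalent:
\begin{enumerate}[(a)]
\item $\CC1$ holds;
\item $\PS1$ holds;
\item every $D_s$ is isoperimetric, and there is a Lipschitz function $\rho:M\to\R$ with $|\nabla\rho|=1$ a.e.\ such that every $D_s$ is, up to a null set, a sublevel set of $\rho$.
\end{enumerate}
In (b) it suffices to consider compactly supported Lipschitz functions. If these properties hold, then $\overline u(t)$ is rearranged for all $t>0$.
\end{theorem}

\begin{corollary}[Rigidity]\label{rigid}
Suppose that $\inf_{x\in M}V(B_1(x))>0$ and that $\CC1$ holds for some $\sigma$. Then $\sigma$ is the Schwarz rearrangement about a point $o$. The cut locus of $o$ is empty or a single point, and the volume density in polar coordinates about $o$ is radial. If $n=2$, then $M$ is a model.
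\end{corollary}

Hence the closed surfaces of nonnegative curvature that obey the comparison for \emph{some} rearrangement are exactly the spheres of revolution in Theorem~\ref{th-curv}(d).

\begin{remark}[Examples without rotational symmetry]
Let $n\ge3$. Take a smooth family $\Theta_r$ of volume-preserving diffeomorphisms of $\Sp^m$, not all isometries, equal to the identity for $r\notin(1,2)$. Give $\R^n$ the metric $dr^2+r^2\,\Theta_r^*g_{\Sp^m}$. The volume element is Euclidean, but some centered spheres are not umbilical. Given a compactly supported Lipschitz $v\ge0$, let $v^\#(r,\cdot)$ be the cap rearrangement of $v(r,\cdot)$ on $\Sp^m$. This operation is an $L^2$ contraction, which controls $\partial_rv^\#$. The spherical P\'olya-Szeg\H{o} inequality, applied to $v(r,\Theta_r^{-1}\cdot)$, controls the tangential gradient. So the Euclidean energy of $v^\#$ is at most the energy of $v$. As $v^\star$ has the same energy in both metrics, the Euclidean P\'olya-Szeg\H{o} inequality gives (b), hence $\CC1$.
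\end{remark}

\begin{theorem}[The sharp comparison on an arbitrary model]\label{th-lambda}
Let $M$ be any model, with its Schwarz rearrangement and area function $A$, and let $\lambda>0$. Then
\[
\CC\lambda\quad\Longleftrightarrow\quad\PS\lambda\quad\Longleftrightarrow\quad\lambda A\le I\ \text{ on }(0,\VV)\,.
\]
\end{theorem}

On a closed model both $A$ and $I$ are comparable to $\min\{s,\VV-s\}^{m/n}$. The optimal value $\lambda=\inf I/A$ is therefore positive, and a rescaled comparison always holds.

\begin{remark}[The role of the sign of the curvature]\label{limits}
Without $\Ric\ge0$, condition (d) remains necessary but is not sufficient, even together with the radial P\'olya-Szeg\H{o} inequality. Let $\psi=\sin r$ on $[0,\pi/2]$, and continue it by $\psi''=-(1-(\psi')^2)/\psi+\kappa(r)$ with a smooth $\kappa\ge0$. Then \eqref{stab} holds and $\Kp'=-2\kappa\psi'/\psi^2$. Let $\kappa$ have a small bump just after $\pi/2$, so that $\psi'$ stays negative, and then vanish on an interval. On that interval the curvature is constant and larger than $1$. Finally, choose $\kappa$ so that $\psi$ stays nonincreasing and is constant for $r\ge\pi/2+\eps$.

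The scalar curvature is not maximal at $o$, so $\PS1$ fails by \cite[Theorem 3.9]{MV}. On the other hand $\psi'\ge-2\eps$, whence
\[
A(s)-A(s+s')\le C\eps\min\{s',1\}\le A(s')\qquad\forall s,s'>0
\]
for small $\eps$. By \cite[Proposition 3.7]{MV}, this condition implies the radial inequality.
\end{remark}

\section{Semilinear elliptic problems}\label{elliptic}

In this section $\sigma$ has an area function $A$, and $\lambda A\le I$ for some $\lambda>0$.

\begin{lemma}\label{slice}
Let $v\in\X$ and $0<s_1<s_2<\VV$. Then
\begin{equation}\label{slice-eq}
\lambda^2\min_{[s_1,s_2]}A^2\ \frac{(v^*(s_1)-v^*(s_2))^2}{s_2-s_1}\le\int_{\{v^*(s_2)<v<v^*(s_1)\}}|\nabla v|^2\,dV\,.
\end{equation}
Moreover $v^*\in H^1_{\rm loc}(0,\VV)$, and $\PS\lambda$ holds.
\end{lemma}
\begin{proof}
The domain of integration $N$ has volume at most $s_2-s_1$. For $v^*(s_2)<t<v^*(s_1)$, the volume of $\{v>t\}$ lies in $[s_1,s_2]$. The coarea formula gives
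\[
\int_N|\nabla v|\,dV\ge\lambda\,(v^*(s_1)-v^*(s_2))\min_{[s_1,s_2]}A\,,
\]
and \eqref{slice-eq} follows by Cauchy-Schwarz. Summing it over finer and finer partitions, we find $v^*\in H^1_{\rm loc}$ and
\[
\lambda^2\int_0^\VV A^2\,|(v^*)'|^2\,ds\le\int_M|\nabla v|^2\,dV\,.
\]
Since $\sigma$ carries $V$ to Lebesgue measure on $(0,\VV)$, the chain rule shows that $v^*\circ\sigma_{s_1,s_2}$ has energy $\int_{s_1}^{s_2}A^2|(v^*)'|^2$. These functions converge boundedly a.e.\ to $v^\star$ as $s_1\to0$ and $s_2\to\VV$, which proves \eqref{ps}.
\end{proof}

For the rest of the section $\phi$ is an increasing bi-Lipschitz bijection, and we assume that
\begin{equation}\label{alt}
\text{either $\lambda=1$, or $\sigma$ is the Schwarz rearrangement of a model.}
\end{equation}

\begin{lemma}\label{radial}
Let $\overline f\in\LL$ be rearranged and $\tau>0$. Then $\overline u:=R_\tau\overline f$ is rearranged, and $\overline v:=\phi(\overline u)$ satisfies
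\begin{equation}\label{ode}
-\tau A(s)^2\,(\overline v^*)'(s)=\int_0^s\big(\overline f^*-\overline u^*\big)\qquad\text{for a.e. }s\in(0,\VV)\,.
\end{equation}
\end{lemma}
\begin{proof}
If $\lambda=1$, then by $\PS1$ and Hardy-Littlewood the function $\overline v^\star$ also minimizes \eqref{funct}, so $\overline v=\overline v^\star$, as in \cite{MV}. On a model, $\overline v$ is radial by uniqueness. In both cases $\overline v=\eta\circ\sigma$ with $\eta\in H^1_{\rm loc}(0,\VV)$. Testing the equation with the functions $s_2-\sigma_{s_1,s_2}$ gives
\[
-\tau A^2\eta'=Z\quad\text{a.e.}\,,\qquad Z(s):=\int_0^s\big(\overline f^*-\beta(\eta)\big)\,.
\]
It remains to see that $Z\ge0$. On a maximal interval where $Z<0$, the function $\eta$ increases, so $Z$ is concave. Since $Z$ vanishes at the left endpoint, it is decreasing. The interval thus extends to $\VV$ and $Z(\VV^-)<0$, contradicting $\|\overline u\|_1\le\|\overline f\|_1$.
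\end{proof}

\begin{proposition}[Elliptic comparison]\label{ell}
Let $f,\overline f\in\LL$, with $\overline f$ rearranged and $f\prec\overline f$. Then $R_\tau f\prec R_{\lambda^2\tau}\overline f$ for all $\tau>0$.
\end{proposition}
\begin{proof}
Set $u=R_\tau f$, $\overline u=R_{\lambda^2\tau}\overline f$, $v=\phi(u)$ and $\overline v=\phi(\overline u)$. Let $F,\overline F,U,\overline U$ be the primitives of $f^*,\overline f^*,u^*,\overline u^*$ vanishing at $0$. We test the equation for $v$ with $\xi=(\min\{v,v^*(s_1)\}-v^*(s_2))^+$. Both $u$ and $\xi$ are nondecreasing functions of $v$, so Hardy-Littlewood and an integration by parts yield
\[
\tau\int_{\{v^*(s_2)<v<v^*(s_1)\}}|\nabla v|^2\,dV\le\int_0^\VV(f^*-u^*)\,\xi^*=\int_{s_1}^{s_2}(F-U)\,|(v^*)'|\,.
\]
We combine this with \eqref{slice-eq}, divide by $s_2-s_1$ and let $s_2\to s_1$. Together with \eqref{ode}, we obtain
\begin{equation}\label{two}
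\lambda^2\tau A^2\,|(v^*)'|\le(F-U)^+\,,\qquad\lambda^2\tau A^2\,|(\overline v^*)'|=\overline F-\overline U\qquad\text{a.e.}
\end{equation}

Suppose that $U>\overline U$ on a maximal interval $(s_1,s_2)$. There $(F-U)^+\le\overline F-\overline U$, so $v^*-\overline v^*$ is nondecreasing by \eqref{two}. Since $U(s_1)=\overline U(s_1)$, we have $u^*(s_0)>\overline u^*(s_0)$ at some $s_0\in(s_1,s_2)$. Hence $v^*-\overline v^*\ge c>0$ on $[s_0,s_2)$. So $U-\overline U$ increases on $[s_0,s_2)$, which forces $s_2=\VV$. If $\VV=+\infty$, this contradicts $v^*(s)\to0$. If $\VV<+\infty$, it contradicts $U(\VV)=F(\VV)\le\overline F(\VV)=\overline U(\VV)$.
\end{proof}

\section{The isoperimetric problem on closed models}\label{iso}

We identify $\Sp^n$ minus two poles with $\R\times\Sp^m$, the round metric being $(\cosh y)^{-2}(dy^2+g_{\Sp^m})$. Setting $y=\int dr/\psi$ and $w=1/\psi$, the metric of a closed model becomes
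\begin{equation}\label{gw}
w(y)^{-2}\big(dy^2+g_{\Sp^m}\big)\,,
\end{equation}
and $w/\cosh y$ has positive limits at the poles. With dots for $y$-derivatives and primes for $r$-derivatives,
\begin{equation}\label{curv-w}
\psi'=-\dot w/w\,,\qquad\Kr=w\ddot w-\dot w^2\,,\qquad\Kp=w^2-\dot w^2\,.
\end{equation}
So $\Kr\ge0$ means that $w$ is log-convex, and $\Kr\le\Kp$ means that $\ddot w\le w$. We call $P(\bar y):=\{y<\bar y\}$ a \emph{polar ball}.

\begin{proposition}\label{main-iso}
Let $w:\R\to(0,+\infty)$ be even and log-convex, with $\ddot w\le w$ in the sense of distributions and $\inf w/\cosh y>0$. Then all polar balls are isoperimetric for the metric \eqref{gw}.
\end{proposition}

\subsection{A deformation to the round sphere}
As a function of $x=\tanh y$, the conformal factor $\gamma:=w/\cosh y$ satisfies
\begin{equation}\label{concave}
\gamma_{xx}=(\ddot w-w)\cosh^3y\le0\,.
\end{equation}
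Being even and concave, it extends to a positive continuous function on $\Sp^n$. The conclusion of Proposition~\ref{main-iso} is stable under uniform convergence of $\gamma$. The hypotheses are preserved by convolving $w$ with an even mollifier and by adding $\eps\cosh y$, because sums of log-convex functions are log-convex. So we assume from now on that $w$ is smooth and $w\ddot w-\dot w^2>0$.

For $a\ge0$ define
\[
w_a(y):=\begin{cases}w(y)&\text{if }|y|\le a\,,\\ w(a)\cosh(|y|-a)+\dot w(a)\sinh(|y|-a)&\text{if }|y|\ge a\,.\end{cases}
\]
Let $g_a$ be the corresponding metric, with volume $V_a$ and perimeter $\Per_a$. The derivative of $w^2-\dot w^2$ is $2\dot w(w-\ddot w)\ge0$ for $y\ge0$, so $0\le\dot w(a)<w(a)$. Hence $w_a=c\cosh(|y|-b)$ for $|y|\ge a$, with $c>0$ and $b\le a$. This shows that the caps
\[
C_-:=\{y<-a\}\,,\qquad C_+:=\{y>a\}\,,
\]
poles included, are isometric to a ball of a round sphere, not larger than a hemisphere.

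The metric $g_a$ is $C^{1,1}$ and piecewise smooth, with positive curvature, and $g_0$ is round. Passing from $w$ to $w_a$ replaces $\gamma$ by its tangent lines for $|x|\ge\tanh a$. So $\gamma\le w_a/\cosh y\le\gamma|_{y=a}$ on the caps, and $w_a/\cosh y\to\gamma$ uniformly as $a\to+\infty$. Moreover
\begin{equation}\label{da}
\partial_a\log w_a=-k(a)\,f\,,\qquad k:=w-\ddot w\ge0\,,\qquad f:=\frac{\sinh\big((|y|-a)^+\big)}{w_a}\,.
\end{equation}
On each cap, $f$ is a positive affine function of the height $\tanh(|y|-b)$ and vanishes on the boundary.

\subsection{Two balls in a round sphere}
In the unit sphere $\Sp^n\subset\R^{n+1}$ fix $R,S\in(0,\pi/2]$, and let
\[
C:=\{x_0>\cos S\}\,,\qquad B_\delta:=\{x\cdot p>\cos R\}\,,\qquad p:=\cos\delta\,e_0+\sin\delta\,e_1\,,\quad\delta\in[0,\pi]\,.
\]
Put $f_C:=(x_0-\cos S)^+/\sin S$ and
\[
G(\delta):=n\cot R\int_{B_\delta}f_C-\int_{\partial B_\delta}f_C\,.
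\]

\begin{lemma}\label{balls}
We have $G(0)\ge0$ and $G(\delta)\le G(0)$ for all $\delta$. If $\partial B_\delta$ and $\partial C$ cross transversally, and their outer normals there have nonpositive scalar product, then $G(\delta)\le0$.
\end{lemma}
\begin{proof}
Write $B=B_\delta$ and $f_B:=(x\cdot p-\cos R)^+/\sin R$. In the sense of distributions, $-(\Delta+n)f_B$ is $n\cot R\,\chi_B$ minus the area measure of $\partial B$. The same holds for $C$, and therefore
\[
G(\delta)=\int_{\Sp^n}\big(\langle\nabla f_B,\nabla f_C\rangle-nf_Bf_C\big)=n\cot S\int_Cf_B-\int_{\partial C}f_B\,.
\]
Thus $G$ is continuous and vanishes for $\delta\ge R+S$. For $\delta\le|R-S|$ it is a nonnegative constant, namely $n\cot R\int f_C$ if $S\le R$, and $n\cot S\int f_B$ if $R\le S$.

Let $|R-S|<\delta<R+S$, and set $\ell:=\partial_\delta(x\cdot p)=x_1\cos\delta-x_0\sin\delta$. Then
\[
\sin R\ G'(\delta)=n\cot S\int_{B\cap C}\ell-\int_{B\cap\partial C}\ell\,.
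\]
On $\partial C$ write $x=\cos S\,e_0+\sin S\,\xi$ with $\xi\in\Sp^m$. There
\[
x\cdot p-\cos R=\sin S\sin\delta\,(\xi_1-c)\,,\qquad c:=\frac{\cos R-\cos S\cos\delta}{\sin S\sin\delta}\in(-1,1)\,.
\]
The Killing field $Y=x_0e_1-x_1e_0$ satisfies $Y(x\cdot p)=-\ell$, and its outer normal component on $\partial C$ is $\xi_1$. By the divergence theorem, $\int_{B\cap C}\ell=-\int_{\partial C}(x\cdot p-\cos R)^+\xi_1$. Hence
\[
\sin R\ G'(\delta)=\sin^mS\int_{\{\xi_1>c\}}\Big[\cos S\sin\delta\,\big(1-n\xi_1^2+nc\,\xi_1\big)-\sin S\cos\delta\ \xi_1\Big]d\xi\,.
\]
From $(\cos\theta\sin^m\theta)'=(n\cos^2\theta-1)\sin^{m-1}\theta$ we get $\int_{\{\xi_1>c\}}(n\xi_1^2-1)=mc\int_{\{\xi_1>c\}}\xi_1$. Inserting this and the value of $c$, we arrive at
\[
G'(\delta)=-\omega(\delta)\,\sin^mS\int_{\{\xi_1>c\}}\xi_1\,d\xi\,,\qquad\omega(\delta):=\frac{\cos\delta-\cos R\cos S}{\sin R\sin S}\,.
\]
The integral is positive. The factor $\omega(\delta)$ is decreasing in $\delta$, and it is the scalar product of the outer normals $(x\cos R-p)/\sin R$ and $(x\cos S-e_0)/\sin S$. So $G$ decreases from $G(0)$ as long as $\omega>0$, and afterwards increases to $0$. All the claims follow.
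\end{proof}

By scaling, the lemma holds in any round sphere, with $\cot R$ replaced by the principal curvature of $\partial B_\delta$.

\subsection{The shape of a minimizer}
Define $A_a$ on $[0,V_a(\Sp^n)]$ by $A_a(V_a(P(\bar y)))=\Per_a(P(\bar y))$. It is $C^1$ in $(a,s)$ for $0<s<V_a(\Sp^n)$, with $\partial_sA_a=-m\,\dot w_a(\bar y)$. We consider the deficit
\[
\FF_a(E):=\Per_a(E)-A_a(V_a(E))\,,\qquad d(a):=\min_{E\subset\Sp^n}\FF_a(E)\le0\,.
\]
The minimum exists by compactness in $BV$. The function $d$ is continuous, since the functions $a\mapsto\FF_a(E)$ are locally equicontinuous on sets of bounded perimeter.

Let $\theta\in[0,\pi]$ be the distance from a fixed point of $\Sp^m$. The \emph{axis} is the circle formed by $\{\theta=0\}$, $\{\theta=\pi\}$ and the poles.

\begin{lemma}\label{shape}
Let $a>0$ and $d(a)<0$. Then $\FF_a$ has an open minimizer $E$ with the following properties.
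\begin{enumerate}[(i)]
\item $V_a(E)=V_a(P(\bar y))$ for some $\bar y\in(-\infty,0]$. The boundary $\Sigma$ of $E$ is a connected $C^2$ hypersurface with mean curvature $mh$, where $h:=-\dot w_a(\bar y)\ge0$.
\item Off the axis, $E=\{\theta<\vartheta(y)\}$ for a continuous $\vartheta:\R\to[0,\pi]$. The set $\{0<\vartheta<\pi\}$ is an interval $(y_0,y_1)$, possibly unbounded, on which $\vartheta$ is $C^2$.
\item If $\Sigma$ meets a cap $C_\pm$, then $E\cap C_\pm=B\cap C_\pm$, where $B$ is a ball with principal curvatures $h$ in the round sphere containing that cap.
\item $\vartheta$ is nonincreasing on $[0,+\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
All geometric quantities refer to $g_a$. In particular $\psi=1/w_a$, and $\psi''<0$ for $|y|\ne a$.

\emph{Step 1: symmetrization.} By the equatorial symmetry, $\FF_a$ is invariant under complementation. So we can start from a minimizer with at most half of the volume. Two operations preserve volume and do not increase perimeter: replacing each slice $\{y=\mathrm{const}\}$ by a cap about $\theta=0$ of the same measure \cite{MHHa}, and polarization with respect to the isometry $y\mapsto-y$ (see \cite{Bae}). For $g_a$ this follows from the smooth case by uniform approximation of the conformal factor. Applying them in this order, we obtain a minimizer $E=\{\theta<\vartheta(y)\}$ with
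\begin{equation}\label{polar}
\vartheta(-y)\ge\vartheta(y)\qquad\text{for }y>0\,.
\end{equation}

\emph{Step 2: regularity.} The set $E$ is isoperimetric for a Lipschitz conformal factor, so it is an almost minimizer of the round perimeter. We use the standard regularity theory \cite{Tam,Mor,Mag}: the boundary $\Sigma$ is $C^{1,\alpha}$ outside a closed set of dimension at most $n-8$, its tangent cones are minimizing, and it is regular wherever a tangent cone is flat.

The singular set is invariant under the group $O(m)$ fixing the axis. Orbits off the axis have dimension $n-2$, so singular points lie on the axis. A tangent cone at such a point is a union of circular cones with zero mean curvature, hence a hyperplane. So there are no singular points. The first variation of $\FF_a$ gives mean curvature $\partial_sA_a=mh$. By Schauder estimates, $\Sigma$ is $C^{2,\alpha}$, and smooth where $|y|\ne a$.

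\emph{Step 3: the generating curve.} Parametrize the trace of $\Sigma$ in the flat strip $\R\times(0,\pi)$ by arclength $l$, with outer normal $(\cos\alpha,\sin\alpha)$. Then
\begin{equation}\label{curve}
y_l=-\sin\alpha\,,\qquad\theta_l=\cos\alpha\,,\qquad w_a\big(\alpha_l+(m-1)\sin\alpha\cot\theta\big)-m\,\dot w_a\cos\alpha=mh\,,
\end{equation}
and $\alpha\in[0,\pi]$ by Step 1. If $\sin\alpha=0$ at some point, then $\alpha_l=0$ there, and the segment $\{y=\mathrm{const}\}$ solves \eqref{curve} with the same data. The coefficients are locally Lipschitz, so the curve is that segment. Thus each component of $\Sigma$ is either a sphere $\{y=\mathrm{const}\}$ or, off the axis, transversal to all such spheres.

The second variation \cite{BCE} gives
\begin{equation}\label{Q}
Q(\varphi):=\int_\Sigma\Big(|\nabla\varphi|^2-\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)\varphi^2\Big)\ge0\qquad\text{if }\int_\Sigma\varphi=0\,,
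\end{equation}
where $\nu$ is the outer normal. The jump of the curvature at $|y|=a$ is harmless. On a transversal component it affects a null set, and the second-order expansion holds by dominated convergence. On a component equal to $\{y=\pm a\}$ we only need constant $\varphi$, for which the expansion holds with a one-sided value of $\Ric$.

Since $\Ric>0$, locally constant test functions show that $\Sigma$ is connected. It is not a sphere $\{y=\mathrm{const}\}$, because $\FF_a(E)<0$. By symmetry it meets the axis orthogonally. So the generating curve is a single arc with endpoints on the axis, along which $y_l<0$. This proves (i) and (ii), with $\dot\vartheta=-\cot\alpha$.

\emph{Step 4: the caps.} If nonempty, $\Sigma\cap C_\pm$ is connected and meets the axis. For $n=2$ it has constant geodesic curvature $h$. For $n\ge3$, let $\varrho=\psi\sin\theta$ be the radius of the orbits and $\kappa$ the principal curvature along them. In constant curvature, the Codazzi equation says that $\varrho^m(\kappa-h)$ is constant. It vanishes on the axis, so $\Sigma\cap C_\pm$ is umbilical. In either case it is an open and closed subset of the connected set $\partial B\cap C_\pm$, for a ball $B$ with the same outer normal. This proves (iii).

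\emph{Step 5: no second bubble.} Suppose that (iv) fails. Let $(y_*,y^*)\subset(y_0,y_1)$ be a maximal interval on which $\dot\vartheta>0$, with $y^*>0$. By \eqref{polar} we have $y_*\ge0$. Also $y_*>y_0$, for otherwise $\vartheta$ would vanish on $(-\infty,0]$, against \eqref{polar}. Hence $\dot\vartheta(y_*)=0$.

Let $z:=\cos\alpha$ and $\zeta:=\psi z=\langle\partial_y,\nu\rangle\in C^1(\Sigma)$. The field $\partial_y$ is conformal, with $\nabla\partial_y=\psi'\,\mathrm{Id}$. The variation of the mean curvature along its flow gives the classical identity
\begin{equation}\label{jacobi}
\Delta_\Sigma\zeta+\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)\zeta=m\,(h\psi'-\psi''z)\,.
\end{equation}
It holds pointwise for $|y|\neq a$, and weakly on $\Sigma$ because $\zeta$ is $C^1$. Set
\[
\Sigma_1:=\Sigma\cap\{y<y_*,\ z>0\}\,,\qquad\Sigma_2:=\Sigma\cap\{y_*<y<y^*\}\,,\qquad\zeta_i:=|\zeta|\,\chi_{\Sigma_i}\,,\qquad\mu_i:=\int_\Sigma\zeta_i\,.
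\]
Up to their values on the axis, the $\zeta_i$ are Lipschitz on $\Sigma$.

We claim that $\mu_1\ge\mu_2>0$. Up to a common constant, $\mu_i$ is the integral of $\psi^n\sin^{m-1}\vartheta\,|\dot\vartheta|\,dy$ over the values of $y$ occurring in $\Sigma_i$. For $y\in(y_*,y^*)$, inequality \eqref{polar} gives $\vartheta(-y)\ge\vartheta(y)>\vartheta(y_*)$. Let $\tilde y$ be the last point of $[-y,y_*)$ where $\vartheta(\tilde y)=\vartheta(y)$. By Sard's lemma, $\dot\vartheta(\tilde y)<0$ for almost every level, so that $\tilde y$ occurs in $\Sigma_1$. Moreover $|\tilde y|\le y$, whence $\psi(\tilde y)\ge\psi(y)$. The claim follows from the area formula.

Let $\varkappa\ge0$ be the value of $-\psi'$ at $y_*$. By \eqref{jacobi} and $\psi''<0$,
\[
Q(\zeta_i)=-m\int_{\Sigma_i}\big(h\psi'\zeta-\psi\psi''z^2\big)<-mh\int_{\Sigma_i}\psi'\zeta\,.
\]
On $\Sigma_1$ we have $\zeta>0$ and $\psi'\ge-\varkappa$, while on $\Sigma_2$ we have $\zeta<0$ and $\psi'\le-\varkappa$. Thus $Q(\zeta_1)<mh\varkappa\mu_1$ and $Q(\zeta_2)<-mh\varkappa\mu_2$. The function $\varphi=\zeta_1/\mu_1-\zeta_2/\mu_2$ has zero mean and
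\[
Q(\varphi)<mh\varkappa\Big(\frac1{\mu_1}-\frac1{\mu_2}\Big)\le0\,,
\]
contradicting \eqref{Q}.
\end{proof}

\subsection{Monotonicity of the deficit}
\begin{proof}[Proof of Proposition \ref{main-iso}]
We claim that, for each $a>0$,
\begin{equation}\label{dini}
d(a-\eps)\le d(a)+o(\eps)\qquad\text{as }\eps\to0^+\,.
\end{equation}
This is trivial if $d(a)=0$. Otherwise let $E$, $\bar y$ and $h$ be as in Lemma~\ref{shape}, and let $P:=P(\bar y)$. For $D\in\{E,P\}$ put
\[
G_\pm(D):=nh\int_{D\cap C_\pm}f-\int_{\partial D\cap C_\pm}f\,.
\]
By \eqref{da}, $\partial_a\Per_a(D)=mk\int_{\partial D}f$ and $\partial_aV_a(D)=nk\int_Df$. Now $\FF_a(P)$ vanishes for every $a$, and the partial derivatives of $A_a$ are evaluated at the same volume for $E$ and for $P$. Since $G_+(P)=0$, we obtain
\begin{equation}\label{dF}
\partial_a\FF_a(E)=\partial_a\FF_a(E)-\partial_a\FF_a(P)=mk(a)\,\big[G_-(P)-G_-(E)-G_+(E)\big]\,.
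\end{equation}

\emph{The cap $C_-$.} Let $B_0$ be the ball with principal curvatures $h$, concentric with $C_-$ in its round sphere. If $\bar y\le-a$, then $P=B_0$. If $\bar y\ge-a$, then $h\le-\dot w_a(-a)$ by convexity of $w_a$, so both $P$ and $B_0$ contain $C_-$. In both cases $G_-(P)$ is, up to scaling, the value $G(0)$ of Lemma~\ref{balls}. That lemma and Lemma~\ref{shape}(iii) give $G_-(E)\le G_-(P)$ when $\Sigma$ meets $C_-$, and also when $E\cap C_-=\emptyset$. In the remaining case $E\supset C_-$. Then $P\supset C_-$, as the volumes agree, and $G_-(E)=G_-(P)$.

\emph{The cap $C_+$.} If $E\cap C_+=\emptyset$, then $G_+(E)=0$. Otherwise $\vartheta(a)>0$ by Lemma~\ref{shape}(iv). If $\vartheta(a)=\pi$, then $\vartheta=\pi$ on $[-a,a]$ by (iv) and \eqref{polar}. By (ii), $\vartheta=\pi$ on a half-line containing $[-a,a]$, so $E$ has more than half of the volume, which is false. Hence $a\in(y_0,y_1)$, and $\Sigma$ crosses $\partial C_+$ transversally. The scalar product of the outer normals is $-\cos\alpha$, which is nonpositive by (iv). Lemma~\ref{balls} yields $G_+(E)\le0$.

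By \eqref{dF}, $\partial_a\FF_a(E)\ge0$. Since $d(a-\eps)\le\FF_{a-\eps}(E)$, claim \eqref{dini} follows. A continuous function with nonnegative lower left Dini derivative is nondecreasing. As $d(0)=0$ by the spherical isoperimetric inequality, and $d\le0$, we conclude that $d\equiv0$. So polar balls are isoperimetric for every $g_a$, and it remains to let $a\to+\infty$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

We isolate three implications. The second one follows the idea of \cite{MV} of differentiating the comparison at $t=0$, but it does not require $\overline u(t)$ to be rearranged.

\begin{lemma}\label{to-cc}
Suppose that $\sigma$ has an area function $A$ with $\lambda A\le I$, and that \eqref{alt} holds. Then $\CC\lambda$ holds, and $\overline u(t)$ is rearranged for all $t>0$.
\end{lemma}
\begin{proof}
Take $\phi_k$ and $\tau_k$ as in Proposition~\ref{wp}, and let $j=\lceil t/\tau_k\rceil$. By Lemma~\ref{radial}, Proposition~\ref{ell} and induction, $R^j_{\lambda^2\tau_k}u_0^\star$ is rearranged and
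\[
\int_ER_{\tau_k}^ju_0\,dV\le\int_{D_s}R_{\lambda^2\tau_k}^ju_0^\star\,dV\qquad\text{whenever }V(E)=s\in(0,\VV)\,.
\]
In the weak$^*$ limit, $\int_Eu(t)\le\int_{D_s}\overline u(\lambda^2t)$, which gives $\CC\lambda$. Rearranged functions form a closed convex subset of $L^2(M)$, so the weak limit $\overline u(\lambda^2t)$ is rearranged.
\end{proof}

\begin{lemma}\label{to-ps}
For any rearrangement, $\CC\lambda$ implies \eqref{ps} for all compactly supported Lipschitz functions $v\ge0$.
\end{lemma}
\begin{proof}
By homogeneity we may assume $\max v<\sup\phi$. Let $u_0(x):=\min\{c\ge0:\phi(c)=v(x)\}$. Then $u_0\in\LL$, $\phi(u_0)=v$ and $\phi(u_0^\star)=v^\star$. Denote by $e(t)$ the right-hand side of \eqref{energy}. The convexity of $\Phi$, identity \eqref{weak} with $\xi=v$, and \eqref{energy} give
\[
e(t)\le\int_M(u_0-u(t))\,v\,dV\le\sqrt{t\,e(t)}\ \|\nabla v\|_2\,,
\]
that is, $e(t)\le t\|\nabla v\|_2^2$. By $\CC\lambda$ we have $\int\Phi(u(t))\le\int\Phi(\overline u(\lambda^2t))$, while $\int\Phi(u_0)=\int\Phi(u_0^\star)$. So \eqref{energy}, applied to $\overline u$, yields
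\[
\int_0^{\lambda^2t}\|\nabla\phi(\overline u(t'))\|_2^2\,dt'\le e(t)\le t\,\|\nabla v\|_2^2\,.
\]
There are therefore times $t_k\to0^+$ with $\lambda\|\nabla\phi(\overline u(t_k))\|_2\le\|\nabla v\|_2$. Since $\phi(\overline u(t_k))\to v^\star$ in $L^2_{\rm loc}(M)$, lower semicontinuity concludes the proof.
\end{proof}

\begin{lemma}\label{to-iso}
Suppose that \eqref{ps} holds for all compactly supported Lipschitz functions $v\ge0$. Then all the truncations $\sigma_{s_1,s_2}$ lie in $H^1_{\rm loc}(M)$, and there is a function $q$ with $\lambda^2q\le I^2$ a.e.\ such that
\[
\int_{\{s_1<\sigma<s_2\}}|\nabla\sigma|^2\,dV=\int_{s_1}^{s_2}q\,ds\qquad\text{for }0<s_1<s_2<\VV\,.
\]
\end{lemma}
\begin{proof}
Fix $s\in(0,\VV)$ and $b>I(s)$. Let $\delta$ be the signed distance, negative inside, from the boundary of the set given by Lemma~\ref{approx}(ii). Put $W(r):=V(\{\delta<r\})$. Then $W(0)=s$, and on some interval $[-\eps,\eps]$ the function $W$ is smooth with $0<W'<b$. For $W(-\eps)\le s_1<s_2\le W(\eps)$ let
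\[
v:=s_2-\max\{s_1,\min\{W(\delta),s_2\}\}\,.
\]
This function is Lipschitz and compactly supported, and $v^\star=s_2-\sigma_{s_1,s_2}$. Its gradient is bounded by $b$ and vanishes outside a set of volume $s_2-s_1$. By \eqref{ps}, $\sigma_{s_1,s_2}\in H^1_{\rm loc}(M)$ and
\[
\lambda^2\int_{\{s_1<\sigma<s_2\}}|\nabla\sigma|^2\,dV\le b^2(s_2-s_1)\,.
\]
Up to a constant, any truncation is a finite sum of such small ones. Hence all truncations are in $H^1_{\rm loc}(M)$, and the image of $|\nabla\sigma|^2\,dV$ under $\sigma$ has a locally bounded density $q$. At a Lebesgue point $s$ of $q$ we have $\lambda^2q(s)\le b^2$ for every $b>I(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lambda}]
If $\lambda A\le I$, then $\PS\lambda$ and $\CC\lambda$ hold by Lemmas~\ref{slice} and~\ref{to-cc}. Conversely, by Lemma~\ref{to-ps} either property allows us to apply Lemma~\ref{to-iso}, with $q=A^2$. So $\lambda A\le I$ a.e., and then everywhere, because $A$ is continuous and $I$ is upper semicontinuous.
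\end{proof}

\begin{proof}[Proof of Theorem \ref{th-gen}]
The function $p(s):=\Per(D_s)\ge I(s)$ is lower semicontinuous, and it is positive because $M$ is connected.

Assume (c). Then $I=p$ is positive and continuous. The level sets of $\rho$ are null, so $W(r):=V(\{\rho<r\})$ satisfies $\sigma=W\circ\rho$ a.e.\ on $\{0<\sigma<\VV\}$. The coarea formula gives $W'=I(W)$ in the corresponding range. Hence $\sigma$ has area function $I$, and Lemmas~\ref{slice} and~\ref{to-cc} give (b), (a), and the last assertion.

Now assume \eqref{ps}, with $\lambda=1$, for compactly supported Lipschitz functions. This follows from (b), and also from (a) by Lemma~\ref{to-ps}. Let $q$ be as in Lemma~\ref{to-iso}. By the coarea formula, $\sigma$ carries $|\nabla\sigma|\,dV$ to $p\,ds$. Cauchy-Schwarz then gives $p^2\le q\le I^2\le p^2$ a.e. Consequently
\[
\int_{\{s_1<\sigma<s_2\}}\big(|\nabla\sigma|-p(\sigma)\big)^2dV=\int_{s_1}^{s_2}(q-p^2)\,ds=0\,.
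\]
The opposite semicontinuities of $p$ and $I$ show that $p=I$ everywhere. So every $D_s$ is isoperimetric, $I$ is positive and continuous, and $|\nabla\sigma|=I(\sigma)$.

Let $\Lambda:[0,\VV]\to[-\infty,+\infty]$ be a primitive of $1/I$. The functions $\Lambda\circ\sigma_{s_1,s_2}$ have $1$-Lipschitz representatives. As $s_1\to0$ and $s_2\to\VV$ they converge a.e.\ to $\Lambda\circ\sigma$, which is finite on a set of positive measure. Therefore $\Lambda\circ\sigma$ agrees a.e.\ with a real-valued $1$-Lipschitz function $\rho$. The $D_s$ are sublevel sets of $\rho$, and $|\nabla\rho|=1$ a.e.\ on $\{0<\sigma<\VV\}$.

It remains to check that this set has full measure, which is clear if $\VV<+\infty$. For any $x\in M$ we have $\frac{d}{dr}V(B_r(x))\ge I(V(B_r(x)))$ for a.e.\ $r$, so
\begin{equation}\label{growth}
r\mapsto\Lambda(V(B_r(x)))-r\quad\text{is nondecreasing as long as }V(B_r(x))<\VV\,.
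\end{equation}
If $\VV=+\infty$, this gives $\Lambda(+\infty)=+\infty$. As $\rho$ is finite, $\sigma<+\infty$ a.e. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rigid}]
Keep the notation above. If $\Lambda(0)=-\infty$, there are points with $\rho(x_j)\to-\infty$, and the volume of $B_1(x_j)\subset\{\rho<\rho(x_j)+1\}$ tends to $0$. So we may normalize $\Lambda(0)=\inf\rho=0$. Then \eqref{growth} yields
\[
V(B_r(x))\ge V(\{\rho<r\})>0\qquad\forall x\in M\,,\ \forall r>0\,,
\]
a comparison used in \cite{BS}. A minimizing sequence for $\rho$ is bounded. Otherwise $\{\rho<2\}$, which has finite volume, would contain infinitely many disjoint unit balls. Hence $\rho(o)=0$ at some point $o$. The inclusion $B_r(o)\subset\{\rho<r\}$ and the reverse inequality of volumes give $\rho=\mathrm d(\cdot,o)$.

Let $L:=\sup\rho$. Apply Lemma~\ref{radial} with $\phi(u)=u$, $\tau=1$ and $\overline f=\chi_{D_s}$ for some $s$. By elliptic regularity and the strong maximum principle, $\overline v\in C^1(M)$ and $0<\overline v<1$. Together with $\|\overline v\|_1\le s$, this shows that the right-hand side of \eqref{ode} is positive on $(0,\VV)$. So $\overline v^*$ is $C^1$ with negative derivative, and $\rho=\Lambda\circ(\overline v^*)^{-1}\circ\overline v$ is $C^1$ on $\{0<\rho<L\}$. There the integral curves of $\nabla\rho$ prolong the minimizing geodesics from $o$, so this set contains no cut point. If $L<+\infty$, then $M$ is closed. In that case the first paragraph, applied to $\VV-\sigma$ and $L-\rho$, shows that $\{\rho=L\}$ is one point.

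The spheres $\partial B_r(o)$ are thus smooth, and they have constant mean curvature because the balls are isoperimetric. The mean curvature is the logarithmic $r$-derivative of the volume density, which is therefore radial. For $n=2$ the density determines the metric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-curv}]
Properties (a), (b) and (c) are equivalent by Theorem~\ref{th-lambda}.

Assume (c). The stability inequality \eqref{Q} on $\partial B_r(o)$, tested with a first spherical harmonic, reads
\[
\frac m{\psi^2}\ge m\,\frac{(\psi')^2}{\psi^2}+m\,\Kr\,,
\]
that is, $\Kr\le\Kp$. If $M$ is closed, taking complements gives $A(s)=I(s)=I(\VV-s)=A(\VV-s)$. The centered ball of volume $s$ has radius $r(s)=\int_0^sds'/A(s')$. Hence $r(\VV-s)=L-r(s)$, and $\psi(L-r)=\psi(r)$.

Assume (d). If $M$ is closed, place $y=0$ at the equator. By \eqref{curv-w}, Proposition~\ref{main-iso} applies and gives (c).

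If $M$ is noncompact, then $0\le\psi'\le1$. Either $M=\R^n$, or $\psi'(R)<1$ for all large $R$. For such $R$, continue $w$ beyond $y(R)$, in a $C^1$ way, by a function $c\cosh(y-b)$. This is possible with $b\ge y(R)$, because $-w<\dot w\le0$ at $y(R)$. Stop at $y=b$ and reflect. After a translation, the resulting function satisfies the hypotheses of Proposition~\ref{main-iso}, and the corresponding sphere contains $B_R(o)$ as a polar ball. So $\Per(E)\ge A(V(E))$ for every $E\Subset B_R(o)$. Since $R$ is arbitrary, Lemma~\ref{approx}(ii) gives $I=A$.
\end{proof}

\appendix
\section{Proofs of the auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{approx}]
(i) The functions $(v-\eps)^+$ belong to $H^1(M)$. As $\eps\to0^+$ they converge uniformly to $v$, and their gradients converge in $L^2$. On a complete manifold $C_c^\infty(M)$ is dense in $H^1(M)$, and a smooth truncation makes the approximations uniformly bounded.

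(ii) Let $V(E)=s$ and $\Per(E)<b$. By \cite[Proposition 1.4]{MPPP} there are $f_j\in C_c^\infty(M)$ with $f_j\to\chi_E$ in $L^1$ and $\int|\nabla f_j|\to\Per(E)$. By the coarea formula and Sard's theorem, suitable superlevel sets $\Omega_j$ are smooth, relatively compact, converge to $E$ in measure, and satisfy $\limsup\Per(\Omega_j)\le\Per(E)$. Since $\chi_E$ is not constant, there is a smooth compactly supported field $Z$ with $\int_E\operatorname{div}Z\ne0$. Flowing $\Omega_j$ along $Z$ for a time tending to $0$ restores the volume $s$, and changes the perimeter by $o(1)$. Finally, the parallel sets of the set so obtained show that $I<b$ near $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}]
\emph{Uniqueness.} We use Ole\u{\i}nik's argument, see \cite{Vaz}. Given two solutions, set $\xi(t)=\phi(u_1(t))-\phi(u_2(t))$ and $Z(t)=\int_0^t\nabla\xi\,dt'$. For a.e.\ $t$, the function $\xi(t)$ is a difference of elements of $\X$, and \eqref{weak} gives
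\[
\frac12\frac d{dt}\|Z(t)\|_2^2=-\int_M(u_1(t)-u_2(t))\,\xi(t)\,dV\le0\,.
\]
So $Z\equiv0$, and $u_1=u_2$ by \eqref{weak}.

\emph{Existence.} Let $u_k(t):=R_{\tau_k}^{\lceil t/\tau_k\rceil}u_0$ and $v_k:=\phi_k(u_k)$. By \eqref{resolvent}, $\|u_k(t)\|_p\le\|u_0\|_p$, the $v_k$ are uniformly bounded, and the $\nabla v_k$ are bounded in $L^2(M\times(0,+\infty))$. Moreover
\begin{equation}\label{weak-k}
\int_M(u_0-u_k(t))\,\xi\,dV=\int_0^{\tau_k\lceil t/\tau_k\rceil}\!\!\int_M\langle\nabla v_k,\nabla\xi\rangle\,dV\,dt'\qquad\forall\xi\in C_c^\infty(M)\,.
\end{equation}
Thus $|\int(u_k(t)-u_k(t'))\xi|\le C(|t-t'|+\tau_k)^{1/2}\|\nabla\xi\|_2$. By a diagonal argument, along a subsequence $u_k(t)\to u(t)$ weakly$^*$ for every $t$. For smooth bounded $\Omega$, the embedding $L^2(\Omega)\subset H^{-1}(\Omega)$ is compact, so $u_k\to u$ strongly in $L^2(0,T;H^{-1}(\Omega))$. We may also assume that $v_k\rightharpoonup v$ in $L^2(0,T;H^1(\Omega))$ for all $\Omega$ and $T$.

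It follows that $u_kv_k\to uv$ in distributions. Passing to the limit in $(u_k-c)(v_k-\phi_k(c))\ge0$, we find $(u-c)(v-\phi(c))\ge0$ a.e., for all rational $c\ge0$. Since $\phi$ is continuous and $v\ge0$, this forces $v=\phi(u)$. Now \eqref{weak-k} gives \eqref{weak}, and by uniqueness the whole sequence converges.

The $L^p$ bounds, the $L^1$ contraction and \eqref{energy} follow from \eqref{resolvent} by weak lower semicontinuity. For the last one we use that the primitives $\Phi_k$ of $\phi_k$ satisfy $|\Phi_k(c)-\Phi(c)|\le o(1)\,c$ on $[0,\|u_0\|_\infty]$. Finally, $u(t)\rightharpoonup u_0$ in $L^2(M)$ as $t\to0^+$ by \eqref{weak}, and $\|u(t)\|_2\le\|u_0\|_2$, so the convergence is strong.
\end{proof}

\end{document}
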